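# A short proof that three-manifolds with nonzero curvature embed locally in $\mathbb R^6$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Nakamura–Maeda theorem: near a point of nonzero curvature, a smooth Riemannian 3-manifold has a smooth isometric embedding in $\mathbb R^6$. The proof uses no Nash–Moser theorem, Cartan–Janet theorem, microlocal analysis or theory of symmetric positive systems. It rests on one $3\times3$ determinant, a weighted energy estimate and Schauder's fixed point theorem.

## 1. Introduction

**Theorem 1.** *Let $(M,g)$ be a $C^\infty$ Riemannian manifold of dimension $n\in\{2,3\}$, and let $N=n(n+1)/2$. If the curvature tensor is nonzero at $o\in M$, then a neighbourhood of $o$ has a $C^\infty$ isometric embedding in $\mathbb R^N$.*

**Previous work.** The case $n=2$ is classical [8]. For $n=3$, Bryant, Griffiths and Yang [2] proved the conclusion when the Einstein tensor has rank at least two. The full theorem is due to Nakamura and Maeda [11]; see also Goodman and Yang [6]. Their proofs combine Fourier integral operators with Nash–Moser iteration.

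The simplest earlier proof I know is that of Chen, Clelland, Slemrod, Wang and Yang [4]. It replaces microlocal analysis by Friedrichs's theory of symmetric positive systems and Stein's extension theorem, but still needs the Cartan–Janet and Nash–Moser theorems.

Among related results, Poole [13] treats $n=3$ when the curvature vanishes at $o$ and its covariant derivative does not. Long [10] treats all metrics in dimension four, using Nash–Moser iteration and the linear theory of [11]. The preprint [12] gives a smooth surface metric, flat to infinite order at a point, with no smooth local isometric immersion in $\mathbb R^3$.

**What is new.** Theorem 1 is the main theorem of [4], and only the proof is new. It is simpler in three respects.

1. There is no Nash–Moser iteration, and no linear equation with variable coefficients is ever solved. One a priori inequality (Lemma 8) gives both existence and smoothness.
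2. The approximate solution is the graph of a quadratic map. We need no analytic embedding and no choice of third derivatives.
3. The algebra is a single $3\times3$ determinant. It replaces the classification of cubics, the analysis by signature, the system of 36 linear equations and the $15\times27$ rank computation in [4].

From geometry we use the Gauss equation and the fact that the metric and curvature at a point determine the 2-jet of the metric in normal coordinates. From analysis we use Plancherel's theorem, Young's convolution inequality, Rellich's theorem, the embedding $H^2(\mathbb R^n)\subset L^\infty$ for $n\le3$, and Schauder's theorem. The last says that a continuous map of a nonempty closed convex subset of a Banach space into a compact subset of itself has a fixed point.

Several ideas are borrowed. The characteristic polynomial $p$ below was studied in [2], and the scaling in §3 also appears in [10]. Splitting $p$ into real and nonreal roots goes back to Calderón [3]. The multiplier $\partial_\tau p$ is Leray's [9], and Lemma 5 is a weighted form of Friedrichs's lemma [5]. Absorbing the worst nonlinear terms into the tangential unknown is in the spirit of Günther's trick [7] and Alinhac's good unknown [1].

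## 2. The second fundamental form

Indices run from $0$ to $n-1$. Write $t=x_0$ and $\xi=(\tau,\eta)\in\mathbb R\times\mathbb R^{n-1}$, and identify symmetric $n\times n$ matrices with $\mathbb R^N$. Given vectors $H_{ij}=H_{ji}\in\mathbb R^{N-n}$, define an $N\times N$ matrix $L(\xi)$, acting on $U=(v,\phi)\in\mathbb R^n\times\mathbb R^{N-n}$, by
$$
(L(\xi)U)_{ij}=\xi_iv_j+\xi_jv_i-2H_{ij}\cdot\phi .
$$
Put $p=\det L$ and $q=\partial_\tau p$. These are real homogeneous polynomials of degrees $n$ and $n-1$. Call $H$ *admissible* if $p$ and $q$ have no common zero in $\mathbb R^n\setminus\{0\}$. By compactness of the sphere, this is an open condition on $H$.

**Lemma 2.** *If the curvature tensor $R$ at $o$ is nonzero, there are a basis $(e_i)$ of $T_oM$, not necessarily orthonormal, and an admissible $H$ such that*
$$
R_{ijkl}=H_{ik}\cdot H_{jl}-H_{il}\cdot H_{jk}.\tag{1}
$$

*Proof.* For $n=2$, take $H_{00}=R_{0101}\ne0$, $H_{01}=0$ and $H_{11}=1$. Then $p=-4(\tau^2+R_{0101}\eta^2)$, so $H$ is admissible.

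For $n=3$, consider
$$
\begin{aligned}
H_{00}&=(1+s,s',0),& H_{01}&=(0,1,0),& H_{02}&=(0,0,-1),\\
H_{11}&=(1,a,0),& H_{22}&=(1,-a,0),& H_{12}&=(0,0,a).
\end{aligned}
$$
Equation (1) becomes
$$
R_{1212}=1-2a^2,\quad R_{0101}=s+as',\quad R_{0202}=s-as',\quad R_{0102}=R_{1012}=R_{2021}=0 .
$$
The tensor $R$ is a quadratic form on $\Lambda^2T_oM\cong T_oM$. Diagonalizing it gives the last three equations, and we may number the basis so that $R_{1212}\neq0$. Take $a=\frac12$ if $R_{1212}>0$ and $a=2$ if $R_{1212}<0$. Rescale $e_1$ so that $R_{1212}=1-2a^2$. Shrinking $e_0$ now makes $R_{0101}$ and $R_{0202}$, and hence the required $s$ and $s'$, as small as we please. So it suffices to check admissibility when $s=s'=0$.

In that case $\phi\mapsto(H_{ij}\cdot\phi)$ is an isomorphism onto the space of symmetric matrices $\sigma$ with
$$
\sigma_{11}+\sigma_{22}-2\sigma_{00}=\sigma_{11}-\sigma_{22}-2a\sigma_{01}=\sigma_{12}+a\sigma_{02}=0 .
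$$
Evaluating these three functionals on $\sigma_{ij}=\xi_iv_j+\xi_jv_i$ shows that $p$ is a nonzero constant times
$$
\det\begin{pmatrix}-2\tau&\eta_1&\eta_2\\-a\eta_1&\eta_1-a\tau&-\eta_2\\a\eta_2&\eta_2&\eta_1+a\tau\end{pmatrix}
=2a^2\tau^3+(a^2-2)\tau|\eta|^2+a\operatorname{Re}(\eta_1+i\eta_2)^3 .
$$
For $a=2$ the $\tau$-derivative is $24\tau^2+2|\eta|^2$, which is positive for $\xi\ne0$. For $a=\frac12$ and $|\eta|=1$, the cubic is positive at $\tau=-1$ and negative at $\tau=1$, so it has three distinct real roots. For $\eta=0$ it vanishes only at $\tau=0$. ∎

## 3. Reduction to a model equation

Let $B_r$ be the open ball of radius $r$ about $0$ in $\mathbb R^n$. For a map $Z$ into a Euclidean space, write $dZ\cdot dZ=(\partial_iZ\cdot\partial_jZ)_{ij}$.

**Proposition 3.** *Let $H$ be admissible. For small $\varepsilon>0$, let $A=A_\varepsilon$ and $f=f_\varepsilon$ be smooth functions supported in $B_1$, with values in real $N\times N$ matrices and real symmetric $n\times n$ matrices respectively. Suppose that, in every $C^k$ norm, $A_\varepsilon$ is bounded and $f_\varepsilon\to0$ as $\varepsilon\to0$. Then for small $\varepsilon$ there is $U\in C^\infty(B_1;\mathbb R^N)$ with*
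$$
L(\partial)U+dZ\cdot dZ=f,\qquad Z=AU.\tag{2}
$$

*Proof of Theorem 1, assuming Proposition 3.* Take $(e_i)$ and $H$ from Lemma 2, and identify $T_oM$ with $\mathbb R^n$ by this basis. Our target is the Euclidean space $(\mathbb R^n,g_o)\times\mathbb R^{N-n}\cong\mathbb R^N$.

Let $Q(x)=\frac12\sum H_{ij}x_ix_j$. Its graph has the metric $\bar g=g_o+dQ\cdot dQ$, whose curvature at $0$ is $R$ by (1) and the Gauss equation. So $g$ and $\bar g$ have the same 2-jet in their normal coordinates. In the coordinates on $M$ given by $\exp^g_o\circ(\exp_0^{\bar g})^{-1}$ we therefore have $g=\bar g+\omega$, with $\omega$ smooth and $\omega=O(|x|^3)$.

Given $U=(v,\phi)$, define $w$, $y$ and $Z$ by
$$
g_o(e_j,w)=v_j-\phi\cdot\partial_jQ,\qquad
y(\varepsilon x)=\big(\varepsilon x+\varepsilon^3w(x),\ \varepsilon^2Q(x)+\varepsilon^2\phi(x)\big),\qquad Z=(\varepsilon w,\phi).
$$
Then $(\partial_iy)(\varepsilon x)=(e_i+\varepsilon^2\partial_iw,\ \varepsilon\partial_iQ+\varepsilon\partial_i\phi)$. In the scalar products the terms $\partial_i\phi\cdot\partial_jQ$ cancel, leaving
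$$
(dy\cdot dy)(\varepsilon x)=\bar g(\varepsilon x)+\varepsilon^2\big(L(\partial)U+dZ\cdot dZ\big)(x).
$$
So $y$ is isometric exactly when (2) holds with $f=\varepsilon^{-2}\omega(\varepsilon x)$. This $f$ is $O(\varepsilon)$ in every $C^k(B_1)$. The matrix $A$ defined by $Z=AU$ is affine in $x$, with coefficients bounded as $\varepsilon\to0$.

Multiply $A$ and $f$ by a fixed function in $C_c^\infty(B_1)$ equal to $1$ near $0$, and apply Proposition 3. The resulting $y$ is a smooth isometric immersion near $0$, hence an embedding on a smaller neighbourhood. ∎

## 4. Linear estimates

Fix an admissible $H$. The notation $\|\cdot\|_{H^k}$ means the usual Sobolev norm. We also use weighted norms, which depend on a parameter $\mu\ge2$. Let $\tilde u$ be the unitary Fourier transform of $e^{-\mu t}u$, and put
$$
\zeta=(\tau-i\mu,\eta),\qquad \langle u,u'\rangle=\int uu'\,e^{-2\mu t}dx,\qquad \|u\|_k=\big\||\zeta|^k\tilde u\big\|_{L^2}\quad(k\in\mathbb Z).
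$$
Let $X_\mu$ be the space of real functions, scalar or vector valued, with all these norms finite. Since $\widetilde{\partial_ju}=i\zeta_j\tilde u$ and $|\zeta|\ge\mu$, for $k,m\geq 0$ we have, uniformly in $\mu$,
$$
\|u\|_k\asymp\sum_{|\alpha|\le k}\|\partial^\alpha u\|_0,\qquad
\|u\|_{k+m}\asymp\sum_{|\alpha|=m}\|\partial^\alpha u\|_k,\qquad
\mu\|u\|_k\le\|u\|_{k+1}.\tag{3}
$$
For functions supported in $B_2$, the norms $\|\cdot\|_k$ and $\|\cdot\|_{H^k}$ are equivalent, with constants depending on $k$ and $\mu$.

*Constants depend on $k$ or $\mu$ only when a subscript says so. They never depend on $\varepsilon$, or on the parameters $h$ and $\theta$ below.*

### An inverse that serves all weights

**Lemma 4.** *There are linear maps $G$ and $S$ on $C_c^\infty(B_2;\mathbb R^N)$, independent of $\mu$, such that $L(\partial)GF=F+SF$ and $SF=0$ on $B_2$. For all $k\ge0$ and $\mu\geq2$,*
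$$
\|GF\|_k\le C_{k,\mu}\|F\|_{H^{k+3}},\qquad \|SF\|_k\le C_{k,\mu}\|F\|_{L^2}.
$$

*Proof.* We have $L\operatorname{adj}L=pI$, and $\operatorname{adj}L$ has degree at most $3$. So it suffices to solve the scalar equation $p(\partial)u=F+SF$ with $\|u\|_k\le C_{k,\mu}\|F\|_{H^k}$.

Since $q(1,0)=np(1,0)$, admissibility gives $p(1,0)\ne0$. After Fourier transformation in the variables other than $t$, the operator $p(\partial)$ becomes $p(1,0)\prod_j(\partial_t-i\tau_j)$, where the $\tau_j$ are the roots of $p(\cdot,\eta)$.

Nonreal roots satisfy $|\operatorname{Im}\tau_j|\ge c_0|\eta|$ for some $c_0>0$. Otherwise a sequence of conjugate pairs with $|\eta|=1$ would converge to a multiple real root, contrary to admissibility. As $n\le3$, at most one of the numbers $\lambda=i\tau_j$ has positive real part.

If there is such a $\lambda$, treat its factor first. Fix a smooth $\chi(t)$ equal to $0$ for $t\le-4$ and to $1$ for $t\ge-3$. Put
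$$
u_1(t,\eta)=-\int_t^\infty e^{\lambda(t-s)}\hat F(s,\eta)\,ds,\qquad\text{so that}\quad(\partial_t-\lambda)(\chi u_1)=\hat F+\chi'u_1 .
$$
The integral commutes with $\partial_t$, its kernel is bounded by $1$, and $\chi u_1$ is supported in $-4\le t\le2$. Thus $\hat F\mapsto\chi u_1$ is bounded in every $H^j(dt)$ norm, uniformly in $\eta$. Define $\widehat{SF}=\chi'u_1$. On the support of $\chi'$ we have $s-t\ge1$ wherever $\hat F(s,\eta)\neq0$, so
$$
|\partial_t^ju_1|\le C_j|\eta|^je^{-c_0|\eta|}\|\hat F(\cdot,\eta)\|_{L^2}.
$$
This gives the bound for $S$. For those $\eta$ with no such $\lambda$, skip this step and put $\widehat{SF}=0$.

Each remaining factor has $\operatorname{Re}\lambda\le0$. Invert it by $u\mapsto\int_{-\infty}^te^{\lambda(t-s)}u(s)\,ds$. This operator commutes with $\partial_t$ and has norm at most $1/\mu$ on $L^2(e^{-2\mu t}dt)$. Divide by $p(1,0)$, apply Plancherel's theorem in $\eta$, and take real parts. ∎

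### The energy estimate

Fix an even, nonnegative $\rho\in C_c^\infty(B_1)$ with integral $1$. Let $J=J_h$ be convolution with $h^{-n}\rho(x/h)$. In the rest of this section, $0<h\le1/\mu$.

**Lemma 5.** *Let $1\le l\le7$, let $c\in C_c^\infty(\mathbb R^n)$ be real, and let $T^*$ be the adjoint of $T=cJ^l$ for $\langle\cdot,\cdot\rangle$. Then $\|Ju\|_0\le C\|u\|_0$, and*
$$
\|[J^l,c]\partial_ju\|_0\le C\|c\|_{C^1}\|u\|_0,\qquad
\|(T^*-T)\partial_ju\|_0\le C\mu\|c\|_{C^1}\|u\|_0 .
$$

*Proof.* The operator $J^l$ is convolution with an even function $K$, supported in $B_{7h}$, with $|K|+h|\nabla K|\le Ch^{-n}$. On the set $|x-y|\le7h$ the weights at $x$ and $y$ are comparable. So, by Young's inequality, a kernel supported there and bounded by $h^{-n}$ defines an operator of norm at most $C$. This proves the first bound.

The operators $[J^l,c]$ and $T^*-T$ have kernels $K(x-y)m(x,y)$, where $m=c(y)-c(x)$ and $m=c(y)e^{2\mu(x_0-y_0)}-c(x)$ respectively. Since $m(x,x)=0$, on the same set $h^{-1}|m|+|\nabla_ym|$ is at most $C\|c\|_{C^1}$ in the first case and $C\mu\|c\|_{C^1}$ in the second. Now integrate by parts in $y_j$. ∎

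**Lemma 6.** *There is $\delta_0>0$, independent of $\mu$ and $h$, with the following property. Let*
$$
P=p(\partial)+\sum_{|\alpha|\le n,\ 1\le l\le6}c_{\alpha l}J^l\partial^\alpha ,
$$
*where the $c_{\alpha l}\in C_c^\infty(\mathbb R^n)$ are real and $\|c_{\alpha l}\|_{C^1}\le\delta_0$. Then every scalar $u\in X_\mu$ satisfies*
$$
\mu\|u\|_{n-1}\le C\|Pu\|_0+C_\mu\|u\|_{-1}.
$$

*Proof.* On the unit sphere, $q^2-p\,\partial_\tau q>0$ wherever $p=0$. Fix $\kappa>0$ so large that $q^2-p\,\partial_\tau q+\kappa p^2>0$ on the whole sphere. Define real functions $\psi$ and $u^\sharp$ by
$$
\tilde\psi=|\zeta|^{-2}p(i\zeta)\tilde u,\qquad u^\sharp=q(\partial)u+\kappa\mu\psi .
$$
Then $\mu\|\psi\|_0\le\|\psi\|_1\le C\|u\|_{n-1}$, so $\|u^\sharp\|_0\le C\|u\|_{n-1}$.

By Plancherel's theorem, $\langle p(\partial)u,u^\sharp\rangle=\int\Theta|\tilde u|^2d\xi$, where, as $|\xi|\to\infty$,
$$
\Theta=\operatorname{Re}\big(ip(\zeta)\overline{q(\zeta)}\big)+\kappa\mu\frac{|p(\zeta)|^2}{|\zeta|^2}
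=\mu\Big(q^2-p\,\partial_\tau q+\kappa\frac{p^2}{|\xi|^2}\Big)(\xi)+O_\mu(|\xi|^{2n-3}).
$$
Hence, with $c_1>0$ independent of $\mu$,
$$
\langle p(\partial)u,u^\sharp\rangle\ge c_1\mu\|u\|_{n-1}^2-C_\mu\|u\|_{-1}^2.\tag{4}
$$

We claim that each $T=c_{\alpha l}J^l$ satisfies
$$
|\langle T\partial^\alpha u,u^\sharp\rangle|\le C\mu\delta_0\|u\|_{n-1}^2.\tag{5}
$$
This is clear if $|\alpha|<n$, so let $|\alpha|=n$. Integration by parts gives, for $u',u''\in X_\mu$,
$$
\langle T\partial_ju',u''\rangle=-\langle Tu',\partial_ju''\rangle+O(\mu\delta_0\|u'\|_0\|u''\|_0).\tag{6}
$$
One application of (6) bounds the contribution of $\kappa\mu\psi$ to (5).

The contribution of $q(\partial)u$ is a linear combination of terms $I=\langle T\partial^\alpha u,\partial^\beta u\rangle$ with $|\beta|=n-1$. Apply (6) $2n-1$ times, alternately moving one derivative of $\partial^\alpha$ to the right and one derivative of $\partial^\beta$ to the left. Each error has $n-1$ derivatives on each factor. Modulo $O(\mu\delta_0\|u\|_{n-1}^2)$, we obtain
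$$
I\equiv-\langle T\partial^\beta u,\partial^\alpha u\rangle=-\langle\partial^\beta u,T^*\partial^\alpha u\rangle\equiv-I,
$$
where the last step is Lemma 5. This proves (5).

For small $\delta_0$, (4) and (5) give
$$
\tfrac12c_1\mu\|u\|_{n-1}^2\le C\|Pu\|_0\|u\|_{n-1}+C_\mu\|u\|_{-1}^2 .
$$
Divide by $\|u\|_{n-1}$, which is at least $\|u\|_{-1}$. ∎

Cramer's rule transfers this estimate to the system we need.

**Lemma 7.** *There is $\delta_1>0$, independent of $\mu$ and $h$, with the following property. Let $b$ be a real $(N+n)\times N$ matrix with entries in $C_c^\infty(\mathbb R^n)$ and $\|b\|_{C^2}\le\delta_1$. Let $W$ and $V=(v',\phi')$ belong to $X_\mu$, with values in $\mathbb R^n$ and $\mathbb R^n\times\mathbb R^{N-n}$, and put*
$$
r=\begin{pmatrix}L(\partial)(W,\phi')\\ v'-W\end{pmatrix}+J(bV).\tag{7}
$$
*Then*
$$
\mu\|V\|_{n-2}\le C\big(\|r\|_{n-1}+\|V\|_{n-2}\big)+C_\mu\|W\|_{-1}.
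$$

*Proof.* Write (7) as $r=D(\partial)W+D_0V+J(bV)$, with $D_0$ a constant matrix. Let $z$ be an indeterminate and consider the square matrix
$$
\big(\,D(\xi)\ \big|\ D_0+z\,b(x)\,\big).
$$
Only its first $n$ columns involve $\xi$, and they have degree one. For $b=0$, ordering the unknowns as $(W,\phi',v')$ makes it block triangular with diagonal blocks $L(\xi)$ and the identity. So its determinant is $\pm\Delta$, where
$$
\Delta=p(\xi)+\sum_{|\alpha|\le n,\ 1\le l\le N}c_{\alpha l}(x)z^l\xi^\alpha .
$$
Each $c_{\alpha l}$ is a real polynomial in the entries of $b$ without constant term. For small $\delta_1$, Lemma 6 applies to the corresponding operator $P$.

Up to sign, the first $n$ rows of the adjugate form a matrix $\Gamma=\sum\Gamma_{\beta l}(x)z^l\xi^\beta$ satisfying
$$
\Gamma D=\Delta I_n,\qquad\Gamma(D_0+zb)=0 .
$$
Here $|\beta|\le n-1$, because each of these cofactors omits one of the first $n$ columns. Also $0\le l\le N$, and the $\Gamma_{\beta l}$ are bounded. Applying $\sum\Gamma_{\beta l}J^l\partial^\beta$ to (7) and using the two identities gives
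$$
PW=\sum\Gamma_{\beta l}\big(J^l\partial^\beta r-[J^{l+1}\partial^\beta,b]V\big).
$$
The commutator equals $J^{l+1}[\partial^\beta,b]+[J^{l+1},b]\partial^\beta$. By the Leibniz rule and Lemma 5,
$$
\|PW\|_0\le C(\|r\|_{n-1}+\|V\|_{n-2}).
$$

Finally, $D_0$ is injective because $p\not\equiv0$. For small $\delta_1$, (7) therefore gives $\|V\|_{n-2}\le C(\|W\|_{n-1}+\|r\|_{n-2})$. Multiply by $\mu$, use $\mu\|r\|_{n-2}\le\|r\|_{n-1}$, and apply Lemma 6 to each component of $W$. ∎

## 5. The nonlinear estimate

For $0<h\le\frac12$ and $0\le\theta\le1$, consider the mollified problem
$$
F=\theta J(f-dZ\cdot dZ),\qquad U=GF,\qquad Z=AU.\tag{8}
$$
If $Z\in H^9$ is supported in $\overline{B_1}$ and solves (8), then $F\in C_c^\infty(B_2)$. So $Z$ is smooth, and $U\in X_\mu$ for *every* $\mu$.

**Lemma 8.** *There is $\delta_2>0$, and for each $k\ge9$ there are $C_k,h_k>0$, such that every solution of (8) with $\|Z\|_{H^9}\le\delta_2$ and $h\le h_k$ satisfies*
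$$
\|U\|_{H^k(B_1)}+\|Z\|_{H^k}\le C_k\big(\|Z\|_{H^{k-1}}^2+\|f\|_{H^{k+1}}\big).\tag{9}
$$

The point is that (9) gains a derivative on $Z$, and that $\delta_2$ does not depend on $k$.

*Proof.* Take $\delta_2\le1$ and $h\le1/\mu$, where $\mu$ will be chosen at the end. Put $E=\|Z\|_{H^{k-1}}^2+\|f\|_{H^{k+1}}$. Sobolev's inequality gives $\|Z\|_{C^4}\le C\delta_2$ and $\|F\|_{H^3}\le CE$. By Lemma 4, $U=(v,\phi)$ satisfies
$$
L(\partial)U+\theta J(dZ\cdot dZ)=\theta Jf+SF\quad\text{on }\mathbb R^n.\tag{10}
$$
Let $|\alpha|=m:=k-n+2$, and put $V=\partial^\alpha U$.

*Step 1: lower-order terms.* Call a function *negligible* if its $\|\cdot\|_{n-1}$ norm is at most $C_k\|U\|_k+C_{k,\mu}E$. Write $\equiv$ for equality up to negligible terms. The operator $J$ preserves negligibility, and the following terms are negligible.

(a) The term $\partial^\alpha(\theta Jf+SF)$. This follows from Lemma 4, since $m+n-1=k+1$.

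(b) Any product $\partial^\beta Z\cdot\partial^\gamma Z$ with $|\beta|,|\gamma|\le m-1$ and $|\beta|+|\gamma|\le m+2$. After at most $n-1$ further derivatives, each factor has order at most $k$ and the total order is at most $k+3$. If one factor has order $k$, the other has order at most $3$ and is bounded, so the product has $\|\cdot\|_0$ norm at most $C_k\|U\|_k$. Otherwise both orders are at most $k-1$, and the smaller is at most $(k+3)/2\le k-3$. Sobolev's inequality then bounds that norm by $C_{k,\mu}\|Z\|_{H^{k-1}}^2$.

(c) Any product $\partial^\gamma Z\cdot(\partial^\alpha Z-AV)$ with $|\gamma|\le2$. The first factor is bounded in $C^2$, and the second involves at most $m-1$ derivatives of $U$.

*Step 2: the top-order terms form a symmetrized gradient.* Put
$$
Y_j=\sum_{\gamma\le\alpha,\ |\gamma|\le1}\binom\alpha\gamma\,\partial^{\alpha-\gamma}Z\cdot\partial_j\partial^\gamma Z .
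$$
Then $\partial_iY_j+\partial_jY_i$ contains all the terms in the Leibniz expansion of $\partial^\alpha(\partial_iZ\cdot\partial_jZ)$ in which one factor receives at most one derivative. Explicitly,
$$
\begin{aligned}
\partial^\alpha(\partial_iZ\cdot\partial_jZ)-\partial_iY_j-\partial_jY_i
={}&\sum_{2\le|\gamma|\le m-2}\binom\alpha\gamma\,\partial_i\partial^{\alpha-\gamma}Z\cdot\partial_j\partial^\gamma Z\\
&-2\sum_{|\gamma|\le1}\binom\alpha\gamma\,\partial^{\alpha-\gamma}Z\cdot\partial_i\partial_j\partial^\gamma Z ,
\end{aligned}
$$
with $\gamma\le\alpha$ in both sums. By (b) and (c),
$$
\partial^\alpha(\partial_iZ\cdot\partial_jZ)\equiv\partial_iY_j+\partial_jY_i-2\,\partial_i\partial_jZ\cdot AV,\qquad Y_j\equiv\partial_jZ\cdot AV .
$$
Now set $W=\partial^\alpha v+\theta JY$. Applying $\partial^\alpha$ to (10) and using (a) gives the first relation below, and the definition of $W$ gives the second:
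$$
\begin{aligned}
\big(L(\partial)(W,\partial^\alpha\phi)\big)_{ij}-2\theta J(\partial_i\partial_jZ\cdot AV)&\equiv0,\\
\partial^\alpha v_j-W_j+\theta J(\partial_jZ\cdot AV)&\equiv0 .
\end{aligned}
$$
This is system (7) with $r$ negligible. The matrix $b$ does not depend on $\alpha$ or $k$, and $\|b\|_{C^2}\le C\|Z\|_{C^4}\le C\delta_2$. Fix $\delta_2$ so that this is at most $\delta_1$.

*Step 3: choice of the weight.* One integration by parts gives $\|Y\|_{H^{-1}}\le C_k\|Z\|_{C^2}\|Z\|_{H^{m-1}}\le C_kE$, since $m\le k$. Hence $\|W\|_{-1}\le\|U\|_{k-1}+C_{k,\mu}E$. Apply Lemma 7, sum over $|\alpha|=m$, and use (3):
$$
\mu\|U\|_k\le C_k\|U\|_k+C_{k,\mu}\big(\|U\|_{k-1}+E\big).
$$
With this $C_k$, fix $\mu=C_k+2$ and $h_k=1/\mu$. For every $s>0$ we have $|\zeta|^{k-1}\le s|\zeta|^k+s^{1-k}$, so
$$
C_{k,\mu}\|U\|_{k-1}\le\|U\|_k+C_k'\|U\|_0 .
$$
By Lemma 4, $\|U\|_0\le C_\mu\|F\|_{H^3}\le C'_\mu E$. Therefore $\|U\|_k\le C_k''E$, which implies (9). ∎

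## 6. Proof of Proposition 3

Fix $\delta=\min\{\delta_2,1/(2C_9)\}$, with $C_9$ from (9). Then fix $\varepsilon$ so small that $C_9\|f\|_{H^{10}}<\delta/2$. Let
$$
\mathcal K=\{Z\in H^9(\mathbb R^n;\mathbb R^N):\ \operatorname{supp}Z\subset\overline{B_1},\ \|Z\|_{H^9}\le\delta\}.
$$
For $0<h\le h_9$ and $Z\in\mathcal K$, put
$$
\Phi(Z)=A\,GJ(f-dZ\cdot dZ),\qquad\theta(Z)=\frac{\delta}{\max\{\delta,\|\Phi(Z)\|_{H^9}\}} .
$$
Since $J$ is smoothing, $\Phi$ maps $\mathcal K$ continuously into a bounded set of $H^{10}$ functions supported in $B_1$. By the theorems of Rellich and Schauder, $Z\mapsto\theta(Z)\Phi(Z)$ has a fixed point $Z_h\in\mathcal K$. It solves (8) with $\theta=\theta(Z_h)$, so (9) gives
$$
\|Z_h\|_{H^9}\le C_9\big(\delta^2+\|f\|_{H^{10}}\big)<\delta .
$$
If $\theta$ were less than $1$, this norm would equal $\delta$. Hence $\theta=1$, and the corresponding $U_h$ satisfies
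$$
L(\partial)U_h=J_h(f-dZ_h\cdot dZ_h)\quad\text{on }B_1,\qquad Z_h=AU_h.\tag{11}
$$

By (9) and induction on $k$, the norms $\|U_h\|_{H^k(B_1)}$ and $\|Z_h\|_{H^k}$ stay bounded as $h\to0$, for every $k$. By the Sobolev and Rellich theorems and a diagonal argument, there is a sequence $h\to0$ along which $U_h$ converges with all derivatives, uniformly on compact subsets of $B_1$. Passing to the limit in (11) gives a smooth solution of (2). This proves Proposition 3, and with it Theorem 1. ∎
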